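\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}

\title{A Sharp Volume Inequality and Rigidity for Manifolds with a Continuous Conformal Compactification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a sharp inequality between the Yamabe constant of the conformal infinity, the asymptotic volume ratio and the total scalar curvature of an asymptotically hyperbolic manifold with $\Ric\geq -ng$. No curvature decay is assumed. The compactification need only be H\"older continuous, or merely continuous if the scalar curvature is bounded. When the conformal infinity is the round sphere, this gives rigidity of hyperbolic space under an optimal integral condition.
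\end{abstract}

\section{Introduction}

A conformally compact Einstein manifold $(M^{n+1},g)$ whose conformal infinity is the round sphere is hyperbolic. This was shown by Andersson and Dahl \cite{AD} for spin manifolds and by Qing \cite{Q} for $n\le 6$. Shi and Tian \cite{ST} approached such questions through volume comparison, assuming $\Ric\ge -ng$, a pole, and curvature decay of order greater than two; see also \cite{HQS}. Dutta \cite{D} proved rigidity for conformally compact manifolds with a pole and round conformal infinity under the conditions
\begin{equation}\label{old}
\Ric\ge -ng,\qquad R+n(n+1)=o(e^{-2t}),
\end{equation}
where $R$ is the scalar curvature and $t$ is the distance from a point. Dutta and Javaheri \cite{DJ} removed the pole. Li, Qing and Shi \cite[Theorem 1.5]{LQS} completed that argument. They showed that for a $C^3$ compactification with conformal infinity $(N,[\gamma])$ of positive Yamabe type, (\ref{old}) implies that the asymptotic volume ratio is at least $(Y(N,[\gamma])/Y(S^n))^{n/2}$. To our knowledge this is the strongest result so far under a Ricci lower bound. For smoothly compactified Einstein metrics there is a fractional refinement by Wang and Zhou \cite{WZ}.

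Here we remove the decay condition from the inequality, and we require no derivatives of the compactified metric. We work with the following class.

\begin{definition}
Let $M$ be the interior of a compact connected manifold $\bar M^{n+1}$ with boundary $N$, and let $\rho$ be a smooth defining function. A smooth metric $g$ on $M$ is \emph{$C^0$ asymptotically hyperbolic} if $\bar g=\rho^2g$ extends to a continuous Riemannian metric on $\bar M$ with $|d\rho|_{\bar g}=1$ on $N$. It has \emph{conformal infinity} $(N,[\gamma])$, where $\gamma$ is a smooth metric, if $\bar g|_{TN}=f^2\gamma$ for a positive continuous function $f$.
\end{definition}

The Yamabe constant is
$$Y(N,[\gamma])=\inf_{\phi\neq0}\ \|\phi\|_{L^{2n/(n-2)}}^{-2}\int_N\Big(\tfrac{4(n-1)}{n-2}|d\phi|^2+R_\gamma\phi^2\Big)dv_\gamma .$$
For the round sphere $(S^n,\gamma_0)$, of volume $\omega_n$, it equals $Y(S^n)=n(n-1)\omega_n^{2/n}$. Suppose $\Ric\ge-ng$ and fix $p\in M$. Put $t=d(p,\cdot)$, $B_T=\{t<T\}$, $V(T)=\Vol(B_T)$ and $S=R+n(n+1)\ge0$. Define
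$$\theta=\lim_{T\to\infty}\frac{V(T)}{\omega_n\int_0^T\sinh^ns\,ds}\in[0,1],\qquad
\sigma=\limsup_{T\to\infty}\frac{(n-2)\int_{B_T}S}{(nV(T))^{(n-2)/n}}\in[0,\infty].$$

\begin{theorem}\label{main}
Let $(M^{n+1},g)$, $n\ge3$, be $C^0$ asymptotically hyperbolic with conformal infinity $(N,[\gamma])$ and $\Ric\ge-ng$. Assume that either
\begin{itemize}
\item[(a)] $\bar g$ is H\"older continuous on $\bar M$, with any exponent, or
\item[(b)] $R$ is bounded above.
\end{itemize}
Then
\begin{equation}\label{ineq}
Y(N,[\gamma])\le Y(S^n)\,\theta^{2/n}+\sigma .
\end{equation}
If $\sigma<\infty$, then $\theta>0$, and (\ref{ineq}) also holds with $\liminf$ in the definition of $\sigma$.

The inequality is sharp for every value of $\theta$ in $(0,1)$: among smoothly conformally compact metrics on the ball with $\Ric\ge-ng$, round conformal infinity and this value of $\theta$, the infimum of $\sigma$ is $Y(S^n)(1-\theta^{2/n})$.
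\end{theorem}

\begin{theorem}\label{rigid}
In the setting of Theorem \ref{main}, suppose that the conformal infinity is $(S^n,[\gamma_0])$ and that
\begin{equation}\label{int}
\int_{B_T}\big(R+n(n+1)\big)=o(e^{(n-2)T}).
\end{equation}
Then $(M,g)$ is hyperbolic space. In particular, this holds for every $C^0$ asymptotically hyperbolic manifold with $n\geq 3$ and round conformal infinity that satisfies (\ref{old}).
\end{theorem}

Condition (\ref{old}) implies (b) and (\ref{int}), and gives $\sigma=0$. So the theorems of \cite{D,DJ,LQS} hold for continuous compactifications. For example, a complete Einstein metric with $|g-g_{\mathbb H}|_{g_{\mathbb H}}\to0$ at infinity is hyperbolic, however slow the convergence. This fails if $|g-g_{\mathbb H}|$ is only assumed small, as the metrics of Graham and Lee \cite{GL} show. The sharpness statement shows that $o$ cannot be replaced by $O$ in (\ref{int}). We do not know whether the alternative (a) or (b) can be dropped. The case left open is that of a continuous, non-H\"older compactification with unbounded scalar curvature.

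The paper is organized as follows. A geodesic defining function is not available at this regularity, so in Section 2 we replace it by coordinates $(r,x)$, where $x$ is a harmonic map to $N$ and $r$ solves a semilinear equation. Section 3 contains the Bochner and Gauss equations in these coordinates. In Section 4 we show that the deviation of $g$ from the model metric, about which we initially have no rate, is $o(e^{-t})$ in mean square at the level of first derivatives. In Section 5 we use the geodesic spheres to build test functions for the Yamabe quotient. Section 6 completes the proofs.

The idea of bounding $\theta$ by the Yamabe quotient comes from \cite{ST,D,DJ}, and an averaged scalar curvature condition already appears in \cite[Lemma 3.1]{D}. Laplacian comparison is used in integrated form in \cite{WZ}. Harmonic gauges at infinity are used for smoother metrics in \cite{GL,CDLS}, and integrating the Bochner formula to bound Hessians is familiar from \cite{CC}. The main new ingredient is the estimate of Section 4.

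\section{Asymptotic Bounds on the Coordinate Functions}

The hypotheses of Theorem \ref{main} are in force until the end of Section 5. For functions on $M$, $o(1)$ denotes a bounded function that tends to zero at infinity. We write $E=\Ric+ng$, so that $0\le E\le Sg$.

There are $\alpha,\delta_0>0$ such that every ball $B(q,\delta_0)$ lies in a chart in which $g$ is uniformly elliptic and uniformly bounded in $C^{0,\alpha}$. In case (a), dilate boundary coordinates by $1/\rho(q)$. In case (b), $\Ric$ is bounded, and by continuity of $\bar g$ the volumes of small balls are uniformly close to Euclidean. Anderson's theorem \cite[\S3]{An} states that these two properties give a uniform lower bound on the $C^{1,\alpha}$ harmonic radius. In both cases \cite[Theorem 8.32]{GT} gives
\begin{equation}\label{sch}
\|w\|_{C^{1,\alpha}(B(q,\delta_0/2))}\le C\sup_{B(q,\delta_0)}(|w|+|\Delta w|).
\end{equation}
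These charts are the only use we make of (a) and (b).

Embed $(N,\gamma)$ isometrically in $\mathbb R^m$ and take collar coordinates $(\rho,y)$. At points of $N$ we have $\bar g=d\rho^2+f^2|dy-v\,d\rho|^2$ for a continuous tangent vector field $v$. Extend $y$ to a smooth map $\bar M\to\mathbb R^m$. Extend $f>0$ and $v$ so that they are continuous on $\bar M$ and smooth in $M$. Set
$$r_0=\log(f/\rho),\qquad X_0=y-\rho v .$$

If $q_j\to y_0\in N$, we \emph{blow up} along $q_j$ by centering boundary coordinates at $q_j$ and dilating by $1/\rho(q_j)$. A function $r$ and a map $X$ are rescaled to
$$r-r_0(q_j),\qquad e^{r_0(q_j)}\big(X-X_0(q_j)\big).$$
The rescalings of $r_0,X_0$ converge locally uniformly to coordinates $\hat r\in\mathbb R$, $\hat x\in T_{y_0}N$. The metric converges locally uniformly to the hyperbolic metric $d\hat r^2+e^{2\hat r}|d\hat x|^2$, for which $\Delta\hat r=n$ and $\Delta\hat x=0$.

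\begin{lem}\label{grad}
Suppose $r-r_0=o(1)$, $\Delta r=O(1)$, $X-X_0=o(\rho)$ and $\Delta X=O(\rho)$ near infinity. Let $\Pi(y)$ be the orthogonal projection onto $T_yN$. Then
$$|\nabla r|^2=1+o(1),\quad e^rdX(\nabla r)=o(1),\quad e^{2r}\langle\nabla X^i,\nabla X^j\rangle=\Pi^{ij}(y)+o(1).$$
\end{lem}

\begin{proof}
Blow up along any sequence. Let $w_j$ be the rescalings of $r$ or of a component of $X$, and let $w$ be their smooth limit. By (\ref{sch}), $dw_j$ is locally bounded, so it converges weakly to $dw$. For a cutoff function $\chi$,
$$\int\chi|\nabla(w_j-w)|^2=-\int(w_j-w)\big(\chi\Delta w_j+\langle\nabla\chi,\nabla w_j\rangle\big)-\int\chi\langle\nabla w,\nabla(w_j-w)\rangle\to0 .$$
Hence the inner products of the gradients converge in $L^1_{loc}$ to their values in the model. They are equicontinuous by (\ref{sch}), so they converge locally uniformly.
\end{proof}

\begin{lem}\label{gauge}
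There are a smooth function $r$ on $M$ and a harmonic map $x$ from a neighborhood of infinity to $(N,\gamma)$ such that, near infinity,
$$\Delta r=e^{2r}|dx|^2,\qquad r-r_0=o(1),\qquad x-X_0=o(\rho).$$
For large $c$ the map $(r,x):\{r>c\}\to(c,\infty)\times N$ is a diffeomorphism, and $g=(1+o(1))(dr^2+e^{2r}\gamma)$ as quadratic forms.
\end{lem}

\begin{proof}
\emph{Smoothing.} Choose $\kappa\ge1$ with $|d\log\rho|_g\le\kappa$, and write $d_q=d(q,\cdot)$. Uniformly in $q$,
\begin{equation}\label{growth}
|r_0-r_0(q)|+|X_0-X_0(q)|/\rho(q)\le C\cosh(\kappa d_q).
\end{equation}
Laplacian comparison gives $\Delta\cosh(\lambda d_q)\le(n+1)\lambda^2\cosh(\lambda d_q)$ weakly, for $\lambda\ge1$. Let $\Lambda=(n+1)(\kappa+1)^2+1$. If $|F|\le\cosh(\kappa d_q)$, then exhaustion and the maximum principle give a solution of $\Lambda w-\Delta w=F$ with $|w|\le\cosh(\kappa d_q)$. It is the only solution that is $O(\cosh\kappa d_q)$, by comparison with $\cosh((\kappa+1)d_q)$. The same holds on hyperbolic space.

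Solve in this way
$$\Lambda r_1-\Delta r_1=\Lambda r_0-n,\qquad \Lambda X_1-\Delta X_1=\Lambda X_0 .$$
Subtracting constants, we see that $r_1-r_0(q)$ and $(X_1-X_0(q))/\rho(q)$ are bounded by $C\cosh(\kappa d_q)$, uniformly in $q$. By (\ref{sch}) their blow-ups subconverge to weak solutions of the corresponding equations on hyperbolic space. By uniqueness the limits are $\hat r$ and $\hat x$. Thus $r_1-r_0=o(1)$ and $X_1-X_0=o(\rho)$. The equations now give $\Delta r_1=n+o(1)$ and $\Delta X_1=o(\rho)$, so Lemma \ref{grad} applies.

Let $\pi$ be the nearest point projection onto $N$, and put $X_2=\pi\circ X_1$ near infinity. Since $X_0$ is within $o(\rho)$ of $N$, we have $X_2-X_0=o(\rho)$, $|dX_2|=O(\rho)$ and $\Delta X_2=o(\rho)$.

\emph{The map $x$.} Let $\Omega=\{r_1>c\}$ with $c$ large. Since $n\ge3$,
\begin{equation}\label{bar}
\Delta e^{-sr_1}\le-e^{-sr_1}\quad\text{on }\Omega,\qquad s=1,2 .
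\end{equation}
So for continuous $F=O(e^{-r_1})$ there is a unique solution $U=\mathcal GF$ of $\Delta U=F$ that vanishes on $\partial\Omega$ and at infinity. The boundaries $\partial\Omega$ are uniformly $C^{1,\alpha}$ by (\ref{sch}). Hence (\ref{bar}), (\ref{sch}) and the boundary version \cite[Corollary 8.36]{GT} of (\ref{sch}) give
$$\|U\|:=\sup_\Omega e^{r_1}(|U|+|dU|)\le C\sup_\Omega e^{r_1}|F|,$$
with $C$ independent of $c$. If $F=o(e^{-r_1})$, the barriers $\epsilon e^{-r_1}+C_\epsilon e^{-2r_1}$ show that $U=o(e^{-r_1})$.

Put $\mathcal B(X)=\tr_g\nabla^2\pi_X(dX,dX)$. For $\|U\|,\|U'\|\le1$ we have
$$|\mathcal B(X_2+U)|\le Ce^{-2r_1},\qquad|\mathcal B(X_2+U)-\mathcal B(X_2+U')|\le Ce^{-2r_1}\|U-U'\| .$$
Therefore $U\mapsto\mathcal G(\mathcal B(X_2+U)-\Delta X_2)$ is a contraction of the unit ball when $c$ is large. Its fixed point gives a smooth solution $x=X_2+U$ of $\Delta x=\mathcal B(x)$ with $x-X_0=o(\rho)$.

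The vector $w=x-\pi(x)$ is normal to $N$ at $\pi(x)$, while $\Delta w=-d\pi(\Delta x)$ is tangent there. So $|w|^2$ is subharmonic. It vanishes on $\partial\Omega$ and at infinity, hence everywhere. Thus $x$ takes values in $N$ and $d\pi(\Delta x)=0$, which means that $x$ is harmonic.

\emph{The function $r$.} By Lemma \ref{grad}, $e^{2r_1}|dx|^2=n+o(1)$. We look for $r=r_1+\zeta$ with
$$\Delta\zeta=e^{2\zeta}e^{2r_1}|dx|^2-\Delta r_1 .$$
The right side is nondecreasing in $\zeta$. By (\ref{bar}), for each $\epsilon>0$ the functions $\pm(\epsilon+C_\epsilon e^{-r_1})$ are a supersolution and a subsolution on $\Omega$. Solve with zero boundary values on an exhaustion of $\Omega$ and pass to the limit. This gives a solution $\zeta=o(1)$. After shrinking $\Omega$, we extend $r$ smoothly to $M$.

Lemma \ref{grad} gives the form of $g$. It also shows that, for large $c$, $(r,x)$ is a proper local diffeomorphism from $\{r>c\}$ to $(c,\infty)\times N$, hence a covering. It has one sheet, because near infinity $x$ is uniformly close, and so homotopic, to the collar projection $y$.
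\end{proof}

We next compare $r$ with the distance function. Define almost everywhere
$$W=|\nabla t-\nabla r| .$$

\begin{lem}\label{Wlem}
$W=o(1)$.
\end{lem}

\begin{proof}
Unit speed minimizing geodesics are uniformly $C^{1,\alpha/2}$ in our charts (cf.\ \cite{LY}). Indeed, freeze the metric at one point of an arc of length $\ell$. In the frozen metric the speed is at most $1+C\ell^\alpha$, and by minimality the chord has length at least $\ell(1-C\ell^\alpha)$. So the mean square oscillation of the velocity is at most $C\ell^\alpha$, and Campanato's criterion applies.

Let $c_j:[0,\ell_j]\to M$ be minimizing geodesics from $p$ with $\ell_j\to\infty$, and put $\eta_j=r\circ c_j$. Since $|\nabla r|\to1$, it suffices to show $\eta_j'(\ell_j)\to1$. The $\eta_j'$ are equicontinuous by the above and (\ref{sch}). Blow up along $c_j(\ell_j)$. Then $\eta_j(\ell_j+s)-\eta_j(\ell_j)$ subconverges in $C^1_{loc}(-\infty,0]$ to the restriction of $\hat r$ to a hyperbolic geodesic. This has the form $\log((1-\beta)e^s+\beta e^{-s})$ with $0\le\beta\le1$.

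If $\beta>0$, the maximum of $\eta_j$ exceeds $\eta_j(\ell_j)+1$. It is then attained at a time bounded away from $0$ and $\ell_j$, at a point tending to infinity. Blowing up there gives a hyperbolic geodesic on which $e^{\hat r}$ has an interior maximum. This is impossible, since $e^{\hat r}$ is strictly convex. So $\beta=0$ and $\eta_j'(\ell_j)\to1$.
\end{proof}

In the coordinates $(r,x)$ we thus have $\partial_rt=1+o(1)$. For large $s$ the sphere $\{t=s\}$ is therefore the graph $r=h_s$ of a Lipschitz function on $N$, and almost everywhere
\begin{equation}\label{graph}
\partial_sh_s=1+o(1),\qquad dv_g=(1+o(1))e^{nh_s}ds\,dv_\gamma,\qquad e^{-h_s}|dh_s|_\gamma\le(1+o(1))W .
\end{equation}
By the Bishop--Gromov theorem, $V'(s)/(\omega_n\sinh^ns)$ decreases from $1$ to $\theta$. Together with H\"older's inequality this gives
\begin{equation}\label{area}
\int_Ne^{nh_s}=(\omega_n\theta+o(1))\Big(\frac{e^s}2\Big)^n,\qquad \int_Ne^{(n-2)h_s}\le Ce^{(n-2)s},\qquad\int_{B_T}e^{-2r}\le Ce^{(n-2)T}.
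\end{equation}

\section{Bochner Formulas and Scalar Curvature of Level Sets}

We compute near infinity and identify vectors with covectors. We use an orthonormal frame of $x^*TN$ that is parallel at the point under consideration. Let $\vartheta^1,\dots,\vartheta^n$ be the components of $e^rdx$, and let $\vartheta^0=dr$. Latin indices run from $1$ to $n$, and $\partial$ denotes the covariant derivative along $\nabla r$. Define
$$A^{ij}=\langle\vartheta^i,\vartheta^j\rangle,\qquad b^i=\langle\vartheta^i,dr\rangle,\qquad u=|dr|^2-1,\qquad\tau=\Delta r-n=\tr A-n .$$
By Lemma \ref{grad}, $A-I$, $b$, $u$ and $\tau$ are $o(1)$. Define also
$$P=\nabla^2r-g+dr\otimes dr,\qquad Q^i=e^r(\nabla dx)^i+dr\otimes\vartheta^i+\vartheta^i\otimes dr,$$
$$D=|P|+|Q|+|u|+|b|+|\tau|,\qquad G=D^2+S+e^{-2r}.$$
It is important that $D$ contains only the trace of $A-I$. We do not assume that $D$ is bounded. Direct differentiation gives
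\begin{align}
du&=2P(\nabla r,\cdot)-2u\,dr,\label{du}\\
\nabla b^i&=P(\vartheta^i,\cdot)+Q^i(\nabla r,\cdot)-u\,\vartheta^i-b^i\,dr,\label{db}\\
\nabla A^{ij}&=Q^i(\vartheta^j,\cdot)+Q^j(\vartheta^i,\cdot)-b^i\vartheta^j-b^j\vartheta^i.\label{dA}
\end{align}
In particular $|\nabla A|+|\nabla b|+|\nabla u|\le CD$.

\begin{lem}\label{first}
Near infinity,
\begin{gather}
D\le C\big(|\nabla A|+|\nabla b|+|\nabla u|+|u|+|b|+|\tau|\big),\label{Dle}\\
\partial b+(n-1)b=O(|\nabla A|+|\nabla u|)+o(1)D.\label{bode}
\end{gather}
\end{lem}

\begin{proof}
Put $Q^0=P$ and $Q_{\lambda\mu\nu}=Q^\lambda(\vartheta^\mu,\vartheta^\nu)$ for $0\le\lambda,\mu,\nu\le n$. This is symmetric in the last two indices. Equations (\ref{du})--(\ref{dA}) express each sum $Q_{\lambda\mu\nu}+Q_{\mu\lambda\nu}$ through $\nabla A,\nabla b,\nabla u,u,b$. Solving as for Christoffel symbols gives (\ref{Dle}). For Latin indices it gives $Q_{ijl}=b^iA^{jl}+O(|\nabla A|)$. From (\ref{du}) and (\ref{db}),
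$$Q_{i00}=\partial b^i+b^i+O(|\nabla u|)+o(1)D .$$
Since $x$ is harmonic, $2b^i=\tr Q^i=Q_{i00}+\sum_jQ_{ijj}+o(1)D$. This gives (\ref{bode}).
\end{proof}

\begin{lem}\label{boch}
Let $\psi=\tr A-\log\det A-n$, so that $0\le\psi=o(1)$. Near infinity,
\begin{gather}
\Delta\psi=|\nabla A|^2+2\tau^2+o(1)G,\label{psi}\\
|\Delta u|+|\Delta b|\le C(D+G).\label{ub}
\end{gather}
\end{lem}

\begin{proof}
For the harmonic map $x$ we have $\Delta(dx)=dx\circ\Ric+O(e^{-3r})$, where the error comes from the curvature of $N$. Let $K^i=e^r(\nabla dx)^i$. The product rule gives
\begin{align*}
\tfrac12\Delta A^{ij}={}&\langle K^i,K^j\rangle+2K^i(\nabla r,\vartheta^j)+2K^j(\nabla r,\vartheta^i)\\
&+(\Delta r+2|\nabla r|^2-n)A^{ij}+E(\vartheta^i,\vartheta^j)+O(e^{-2r})\\
={}&\langle Q^i,Q^j\rangle-2b^ib^j+\tau A^{ij}+E(\vartheta^i,\vartheta^j)+O(e^{-2r}).
\end{align*}
Thus $\Delta A=2\tau A+O(G)$. Substitute this into
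$$\Delta\psi=\tr\big((I-A^{-1})\Delta A\big)+\tr(A^{-1}\nabla A\,A^{-1}\nabla A).$$
Since $\tr((I-A^{-1})A)=\tau$ and $A-I=o(1)$, we obtain (\ref{psi}).

Next,
$$\tfrac12\Delta u=|\nabla^2r|^2+\partial\tau-n(1+u)+E(\nabla r,\nabla r),$$
and $|\nabla^2r|^2=n+O(D+D^2)$. Similarly,
$$\Delta b^i=2\langle K^i,\nabla^2r\rangle+\langle\vartheta^i,d\tau\rangle+2\partial b^i+(\Delta r-|\nabla r|^2-2n)b^i+O(S+e^{-2r}).$$
Here $\langle K^i,\nabla^2r\rangle=O(D+D^2)$, because $\langle dr\otimes\vartheta^i,g-dr\otimes dr\rangle=-ub^i$. This proves (\ref{ub}).
\end{proof}

\begin{lem}\label{gauss}
Near infinity there is a smooth vector field $Z\perp\nabla r$ with $|Z|\le C|\nabla A|+o(1)D$ such that, with $\nu=\nabla r/|\nabla r|$ and $R_\gamma$ evaluated at $x$,
\begin{equation}\label{ham}
\dv\big((n-1)u\nabla r+Z\big)=2(n-1)\tau+S-2E(\nu,\nu)-e^{-2r}R_\gamma+O(D^2)+o(e^{-2r}).
\end{equation}
\end{lem}

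\begin{proof}
We compute the scalar curvature of a level set $\Sigma$ of $r$ in two ways. Its second fundamental form is $(1+u)^{-1/2}(g+P)|_{T\Sigma}$. We have $\tr P=\tau+u$, and (\ref{du}) gives $P(\nu,\nu)=\frac12\partial u+u+O(D^2)$. So $\tr_\Sigma P=\tau-\frac12\partial u+O(D^2)$, and the Gauss equation reads
$$R_\Sigma=S-2E(\nu,\nu)+(n-1)(2\tau-\partial u-nu)+O(D^2).$$

Now identify $\Sigma$ with $N$ by $x$. The inverse of the induced metric is $e^{-2r}(A-b\otimes b/(1+u))$. Hence the difference $\Gamma$ between the Levi-Civita connections of $\Sigma$ and of $\gamma$ satisfies $|\Gamma|_g\le C|\nabla A|+o(1)D$. Put $Z^l=g_\Sigma^{ij}\Gamma^l_{ij}-g_\Sigma^{il}\Gamma^j_{ij}$. The formula for the curvature under a change of connection gives
$$R_\Sigma=\tr_\Sigma\Ric_\gamma+\dv_\Sigma Z+O(|\Gamma|^2).$$
Here $\tr_\Sigma\Ric_\gamma=e^{-2r}(R_\gamma+o(1))$. Also $\dv_\Sigma Z=\dv Z+\langle Z,\nabla_\nu\nu\rangle$, and $|\nabla_\nu\nu|\le C|P|$. Equate the two expressions and use $\partial u+nu=\dv(u\nabla r)-\tau u$.
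\end{proof}

The functions $u=|dr|^2-1$ and $\tau=\Delta r-n$ are defined on all of $M$. We extend the other quantities to $M$ with a cutoff function, and we modify $D$ on a large compact set so that it is positive there. An error supported in that set is both $o(1)D$ and $o(1)D^2$. So the estimates of this section hold on all of $M$, with a term $o(1)D$ added to (\ref{Dle}).

\section{Integral Bounds on the Hessians}

By Laplacian comparison, the distribution $\mu=n\coth t-\Delta t$ is a nonnegative Radon measure. That is, for Lipschitz $\varphi$ with compact support,
\begin{equation}\label{mu}
\int\varphi\,d\mu=\int\big(n\varphi\coth t+\langle\nabla\varphi,\nabla t\rangle\big).
\end{equation}
This accounts for the cut locus, and we need nothing else about it. Taking for $\varphi$ a cutoff function of $t$ gives $\mu(B_T)\le Ce^{nT}$.

\begin{lem}\label{basic}
Let $k=k(t)\ge0$ be Lipschitz, nonincreasing and compactly supported. Then, with error terms independent of $k$,
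\begin{multline}\label{key}
2(n-1)\int k\,d\mu+(n-1)\int|k'|W^2+\int ke^{-2r}R_\gamma\\
\le\int k\Big(2n(n-1)(\coth t-1)+S+CD^2+o(e^{-2r})\Big)+C\int|k'|DW .
\end{multline}
\end{lem}

\begin{proof}
We have $\int k(n+\tau)=\int k\Delta r=\int|k'|\langle\nabla t,\nabla r\rangle$ and $2\langle\nabla t,\nabla r\rangle=2+u-W^2$. Together with (\ref{mu}), this gives
$$2\int k\,d\mu+\int|k'|W^2=2n\int k(\coth t-1)+\int(|k'|u-2k\tau).$$
Multiply (\ref{ham}) by $k$ and integrate by parts. Since $\langle\nabla r,\nabla t\rangle=1+O(W)$, $\langle Z,\nabla t\rangle=O(DW)$ and $E\ge0$, we get
$$(n-1)\int(|k'|u-2k\tau)\le\int k\big(S-e^{-2r}R_\gamma+CD^2+o(e^{-2r})\big)+C\int|k'|DW .$$
Combining the two displays proves the lemma.
\end{proof}

The next lemma is the central estimate. It shows that the terms containing $D$ in (\ref{key}) are of lower order.

\begin{lem}\label{energy}
If $\int_{B_T}S=O(e^{(n-2)T})$, then
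$$\int_{B_T}D^2=o(e^{(n-2)T}),\qquad\mu(B_T)=O(e^{(n-2)T}).$$
\end{lem}

\begin{proof}
Let $L>T>1$ and $k_0=(1+e^{n(t-T)})^{-1}$. Then $-nk_0\le k_0'\le0$ and $k_0''+nk_0'\le0$. Let $\chi$ be a translate by $L$ of a fixed smooth nonincreasing function of $t$, with $\chi=1$ for $t\le L$ and $\chi=0$ for $t\ge L+1$. Put
$$k=k_0\chi^2,\qquad k_L=k_0\mathbf 1_{\{L\le t\le L+1\}} .$$
Then
\begin{equation}\label{wt}
|k'|\le nk+C\sqrt{kk_L},\qquad k''+nk'\le Ck_L,\qquad\int k_L\,(dv+d\mu)\le Ce^{nT}.
\end{equation}

Call a quantity depending on $T$ and $L$ \emph{negligible} if, for every $\epsilon>0$, its absolute value is at most
$$\epsilon\Big(\int kG+\int k\,d\mu\Big)+C_\epsilon+e_{\epsilon,T}(L).$$
Here $C_\epsilon$ is independent of $T$ and $L$, and $e_{\epsilon,T}(L)\to0$ as $L\to\infty$. From (\ref{wt}) and Young's inequality we have three rules.
\begin{itemize}
\item[(i)] $\int o(1)kG$, $\int o(1)k\,d\mu$ and $\int o(1)k_L(dv+d\mu)$ are negligible.
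\item[(ii)] If $\int kF^2$ is negligible, so is $\int k|F|D$.
\item[(iii)] If $F=o(1)$, then $\int\sqrt{kk_L}\,|F|D$ is negligible.
\end{itemize}
We show in three steps that $\int kD^2$ is negligible.

\emph{Step 1: $\nabla A$ and $\tau$.} Apply (\ref{mu}) to $\varphi=k'\psi\le0$. This gives
$$\int k\Delta\psi=-\int k'\langle\nabla t,\nabla\psi\rangle\le\int|k'|\psi\,d\mu+\int(k''+nk')\psi .$$
By (\ref{wt}) and (i), the right side is bounded above by a negligible quantity. By (\ref{psi}), $\int k(|\nabla A|^2+\tau^2)$ is negligible. So is $\int k|Z|^2$.

\emph{Step 2: $u$ and $\nabla u$.} Multiply (\ref{ham}) by $ku$ and integrate. The right side of (\ref{ham}) is $2(n-1)\tau+O(G)$, so its contribution is negligible. So is that of $\dv Z$, since
$$\Big|\int ku\dv Z\Big|\le C\int k|Z|D+C\int\sqrt{kk_L}\,|u|D .$$
The remaining term is $n-1$ times
$$\int ku\dv(u\nabla r)=\frac12\int\big(k\Delta r+|k'|\langle\nabla t,\nabla r\rangle\big)u^2 .$$
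Now $\Delta r=n+o(1)$, and $\langle\nabla t,\nabla r\rangle\ge0$ outside a compact set by Lemma \ref{Wlem}. Hence $\int ku^2$ is negligible.

For $F=u$ or $F=b$, integration by parts and (\ref{ub}) give
\begin{equation}\label{cacc}
\int k|\nabla F|^2\le C\int k|F|(D+G)+C\int\sqrt{kk_L}\,|F|D .
\end{equation}
Taking $F=u$, we see that $\int k|\nabla u|^2$ is negligible.

\emph{Step 3: $b$ and $\nabla b$.} Pair (\ref{bode}) with $kb$ and integrate. By Steps 1 and 2 the right side is negligible. The left side equals
$$\int k\Big(n-1-\frac{\Delta r}2\Big)|b|^2+\frac12\int|k'|\langle\nabla t,\nabla r\rangle|b|^2 .$$
Since $n-1-n/2>0$, the integral $\int k|b|^2$ is negligible. By (\ref{cacc}), so is $\int k|\nabla b|^2$. It now follows from (\ref{Dle}) that $\int kD^2$ is negligible.

\emph{Conclusion.} Summing over unit annuli and using the hypothesis, (\ref{area}) and Bishop's inequality, we get
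$$\int k_0\big(S+e^{-2r}+\coth t-1\big)\le Ce^{(n-2)T}.$$
In (\ref{key}) we estimate $C|k'|DW\le|k'|W^2+C'kD^2+C'k_LW^2$. This yields
\begin{equation}\label{mub}
\int k\,d\mu\le C\int kD^2+Ce^{(n-2)T}+C\int k_LW^2 .
\end{equation}
The last term tends to zero as $L\to\infty$, by Lemma \ref{Wlem} and (\ref{wt}). Since $\int kD^2$ is negligible, we conclude that
$$\int kD^2\le C\epsilon\Big(\int kD^2+e^{(n-2)T}\Big)+C_\epsilon+e'_{\epsilon,T}(L),$$
where $e'_{\epsilon,T}(L)\to0$ as $L\to\infty$. The integral is finite because $k$ has compact support, so it can be absorbed when $\epsilon$ is small. Letting $L\to\infty$ gives $\int k_0D^2\le C\epsilon e^{(n-2)T}+C_\epsilon$. As $k_0\ge\frac12$ on $B_T$, this proves the first claim. The second follows from (\ref{mub}).
\end{proof}

\section{Volume Bounds on Geodesic Spheres}

In this section we assume $\int_{B_T}S=O(e^{(n-2)T})$, and $o(\cdot)$ refers to $T\to\infty$.

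\begin{lem}\label{pos}
$\theta>0$.
\end{lem}

\begin{proof}
In (\ref{mu}), let $\varphi$ approximate the indicator function of $B_T$. This gives $\mu(B_T)\ge nV(T)-V'(T)$ for almost every $T$. By Lemma \ref{energy}, $(e^{-nT}V)'\ge-Ce^{-2T}$. If $\theta=0$, integration from $T$ to $\infty$ gives $V(T)\le Ce^{(n-2)T}$. But (\ref{graph}) gives $h_s/s\to1$ uniformly, and so $V(T)\ge e^{(n-o(1))T}$. This is a contradiction.
\end{proof}

\begin{lem}\label{yam}
With $m_T=(e^T/2)^{n-2}$,
$$Y(N,[\gamma])\,(\omega_n\theta)^{\frac{n-2}n}\le n(n-1)\omega_n\theta+\liminf_{T\to\infty}\frac{n-2}{m_T}\int_{B_T}S .$$
\end{lem}

\begin{proof}
Fix a small $\delta>0$. Let $k$ equal $1$ for $t\le T-\delta$, vanish for $t\ge T$, and be linear in between. Put $\phi_s=e^{(n-2)h_s/2}$, a Lipschitz function on $N$. We multiply (\ref{key}) by $n-2$, discard the term containing $\mu$, and examine the others.

By Lemma \ref{energy} and (\ref{area}), $\int k(CD^2+o(e^{-2r}))=o(m_T)$, and
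$$C\int|k'|DW\le(n-1)\delta\int|k'|W^2+\frac{C'}{\delta^2}\int_{B_T}D^2=(n-1)\delta\int|k'|W^2+o(m_T).$$
Since $V'(s)=(\omega_n\theta+o(1))(e^s/2)^n$ as $s\to\infty$,
$$2n(n-1)(n-2)\int_{B_T}(\coth t-1)=\big(n(n-1)\omega_n\theta+o(1)\big)m_T .$$
By (\ref{graph}),
$$(n-1)(n-2)\int|k'|W^2\ge\frac{1-o(1)}\delta\int_{T-\delta}^T\int_N\frac{4(n-1)}{n-2}|d\phi_s|^2\,dv_\gamma\,ds .$$

Again by (\ref{graph}), $\phi_{s'}^2=(1+o(1))e^{(n-2)(s'-s)}\phi_s^2$ uniformly when $s,s'$ stay within a bounded distance of $T$. Also $\int_N\phi_{s'}^2\le Cm_{s'}$ by (\ref{area}), which controls the contribution of smaller $s'$. Hence, uniformly for $s\in[T-\delta,T]$,
$$(n-2)\int ke^{-2r}R_\gamma=\int_NR_\gamma\phi_s^2\,dv_\gamma+\big(O(\delta)+o(1)\big)m_T .$$

Collecting terms, we have for large $T$
\begin{multline*}
\frac{1-2\delta}{\delta}\int_{T-\delta}^T\int_N\Big(\frac{4(n-1)}{n-2}|d\phi_s|^2+R_\gamma\phi_s^2\Big)dv_\gamma\,ds\\
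\le\big(n(n-1)\omega_n\theta+C\delta+o(1)\big)m_T+(n-2)\int_{B_T}S,
\end{multline*}
with $C$ independent of $\delta$. The inner integral is at least $Y(N,[\gamma])\|\phi_s\|^2_{L^{2n/(n-2)}}$. By (\ref{area}),
$$\|\phi_s\|^2_{L^{2n/(n-2)}}=\big((\omega_n\theta)^{\frac{n-2}n}+O(\delta)+o(1)\big)m_T .$$
Divide by $m_T$, take the lower limit as $T\to\infty$, and then let $\delta\to0$.
\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume $\sigma<\infty$. Bishop's inequality then gives $\int_{B_T}S=O(e^{(n-2)T})$. So $\theta>0$ by Lemma \ref{pos}, and
\begin{equation}\label{norm}
(nV(T))^{\frac{n-2}n}=(1+o(1))(\omega_n\theta)^{\frac{n-2}n}m_T .
\end{equation}
Dividing the inequality of Lemma \ref{yam} by $(\omega_n\theta)^{(n-2)/n}$ gives (\ref{ineq}), with $\liminf$ in place of $\limsup$.

For sharpness, fix $c\in(0,1)$ and a small $\epsilon>0$. Choose a smooth $q\ge0$ supported in $(\epsilon,2\epsilon)$ with $\int e^{-s}q(s)\,ds=1-c$. On $\mathbb R^{n+1}$ let
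$$g=dt^2+F(t)^2\gamma_0,\qquad F(t)=\sinh t-\int_0^t\sinh(t-s)q(s)\,ds .$$
This metric is hyperbolic near the origin. For small $\epsilon$ we have $\int q<1$, so $F'>0$. Moreover $F''=F-q\le F$ and $(F'^2-F^2)'=-2qF'\le0$, so $F'^2\le1+F^2$. Hence all sectional curvatures are at least $-1$.

For $t>2\epsilon$ we have $F=\frac12(ce^t-c'e^{-t})$, where $c'=1-\int e^sq(s)\,ds$. Thus $g$ is smoothly conformally compact with round conformal infinity, and $\theta=c^n$. In the same region $S=n(n-1)(1-cc')/F^2$, which gives $\sigma=Y(S^n)(1-cc')$. As $\epsilon\to0$ we have $c'\to c$, and so $\sigma\to Y(S^n)(1-\theta^{2/n})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By (\ref{int}) and Lemma \ref{pos}, $\theta>0$. Then (\ref{norm}) gives $\sigma=0$, and (\ref{ineq}) gives $\theta=1$. By the equality case of the Bishop--Gromov theorem, $(M,g)$ is isometric to $\mathbb H^{n+1}$. Finally, (\ref{old}) implies (b), and it implies (\ref{int}) because $V'(s)\le\omega_n\sinh^ns$.
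\end{proof}

\end{document}
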